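\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\gim}{gim}
\DeclareMathOperator{\gcm}{gcm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
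\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\II}{\mathbb I}
\newcommand{\T}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\LC}{\mathscr{LC}}
\newcommand{\dv}{\underline{\dim}\,}

\begin{document}
\title[Arbitrary GIM algebras via Ringel--Hall Lie algebras]{Arbitrary GIM algebras via equivariant Ringel--Hall Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Liang and Lu realized the Lie algebra of a symmetrizable generalized intersection matrix (GIM) as a Ringel--Hall Lie algebra. We remove the symmetrizability hypothesis. To every GIM $C$ we attach a Hom-finite $2$-periodic triangulated category with a group action. Its Hall numbers define a Lie bracket on the orbits of indecomposable objects, and the orbits of the simple objects generate $\gim(C)$. This includes the Kac--Moody algebras of all generalized Cartan matrices. For non-symmetrizable $C$ the orbits are infinite, and we prove that this cannot be avoided.

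Passing to orbits also realizes the elliptic Lie algebras of types $A_l^{(1,1)}$ and $D_l^{(1,1)}$ modulo their central elements of nonzero degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hall algebras and symmetrizability}
Ringel \cite{Ri90} and Green \cite{Gr95} obtained the positive part of a quantized Kac--Moody algebra by counting subrepresentations of a valued quiver over a finite field. Peng and Xiao \cite{PX00} counted triangles instead. They attached a Lie algebra to every Hom-finite $2$-periodic triangulated category over a finite field, and recovered the whole Kac--Moody algebra from the root category of the quiver. In all these constructions the Cartan matrix is read off from a symmetric Euler form, so it is symmetrizable.

\subsection{GIM algebras}
Slodowy \cite{Sl86} allowed a Cartan matrix to have positive entries off the diagonal. Such a generalized intersection matrix $C$ defines a Lie algebra $\gim(C)$ with generators $\tilde e_i,\tilde f_i,\tilde h_i$, which Berman \cite{Be89} embedded in a Kac--Moody algebra of twice the rank. The closest earlier work is that of Fu, Liang and Lu \cite[Theorem A]{FLL}. For symmetrizable $C$ they construct a finite valued quiver $Q$ with an involution $\theta$, and identify $\gim(C)$ with the complexified integral Ringel--Hall Lie algebra of
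\[
\T=\mathcal D^b(\rep Q)/(\theta\circ\Sigma).
\]

We extend their theorem to every $n\times n$ GIM. The quiver is now locally finite, and it carries a group $\Gamma$ with $2n$ orbits of vertices $V_1,\dots,V_n,V_{\bar1},\dots,V_{\bar n}$. We call these data a \emph{covering} of $C$ (Definition \ref{def:cover}). The category $\T$ is still Hom-finite, and the bracket of Peng and Xiao makes sense for sums over $\Gamma$-orbits. The resulting Lie algebra has a Cartan part of rank $n$ and one further basis element for each orbit of indecomposable objects. Let $\mathbf u_s$ be the element given by the orbit of simple representations at $V_s$, let $\mathbf h_s$ be the corresponding Cartan element, and let $\LC(\T,\Gamma)$ be the integral Lie algebra they generate.

\begin{main}[Theorem \ref{thm:main}]\label{A}
Every GIM $C$ has a covering, and for every covering there is an isomorphism of Lie algebras
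\[
\gim(C)\xrightarrow{\ \sim\ }\LC(\T,\Gamma)\otimes_\Z\C,\qquad
\tilde e_i\mapsto\mathbf u_i,\quad \tilde f_i\mapsto-\mathbf u_{\bar i},\quad \tilde h_i\mapsto\mathbf h_i .
\]
The quiver can be chosen finite if and only if $C$ is symmetrizable.
\end{main}

The case $\Gamma=1$ gives \cite[Theorem A]{FLL}. When $C$ is a generalized Cartan matrix, $\T$ is a root category, and Theorem \ref{A} extends the realization of \cite{PX00} to all Kac--Moody algebras. Infinite orbits are necessary. If $C$ is not symmetrizable, then finite sums of indecomposable objects cannot play the role of the $\mathbf u_i$ in any Hom-finite $2$-periodic triangulated category (Proposition \ref{prop:sharp}).

The proof compares leading terms, following Berman's idea, and reduces injectivity to that of an unfolding map between Kac--Moody algebras. Folding of finite quivers is classical \cite{Ta80}, and unfolding maps into completed algebras of infinite graphs appear in Webster's work \cite{We} on symmetrizable Cartan data. Injectivity of the unfolding map is a form of the Gabber--Kac theorem \cite{GK81}, whose non-symmetrizable case is the subject of the recent preprint \cite{NS26}. We claim no novelty for this step. To keep the paper self-contained we prove it directly, by a Bochner identity in the spirit of Teleman \cite{Te95} and Slofstra \cite{Slo12}.

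\subsection{Elliptic Lie algebras}
Lin and Peng \cite{LP05} realized the elliptic Lie algebras of Saito and Yoshii \cite{SY00} in types $D_4^{(1,1)}$ and $E_l^{(1,1)}$, $l=6,7,8$. The other simply-laced types are raised as a problem in \cite{Fu12,FLL}. We obtain a partial answer from a root category $\cR$ of type $A_\infty$, by taking coinvariants under a group $\Gamma$. In type $D$ the group contains a duality.

\begin{main}[Theorem \ref{thm:ell}]\label{B}
Let $\g_{\rm ell}$ be of type $A_l^{(1,1)}$, $l\ge2$, or $D_l^{(1,1)}$, $l\ge4$. Then $K_0(\cR)_\Gamma$ is its root lattice, and every real root is the class of exactly one orbit of indecomposable objects. There is a graded surjection from $\g_{\rm ell}$ onto the Lie algebra generated by these orbits. Its kernel is spanned by the central elements of nonzero degree.
\end{main}

The surjection is thus injective in degree zero and on real root spaces, but it is not an isomorphism. Theorem \ref{B} is more elementary than Theorem \ref{A}, and it does not settle the problem in its original form, without a group.

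\subsection{Organization}
Section \ref{s:prel} states the known results that we use. Section \ref{s:cat} constructs coverings, their categories and their Lie algebras. Theorems \ref{A} and \ref{B} are proved in Sections \ref{s:gim} and \ref{s:ell}.

\subsection*{Convention}
Throughout, $\F$ is a field with $q$ elements, and representations have finite total dimension. Indecomposable objects are taken up to isomorphism. The class of $X$ in the Grothendieck group of a triangulated category is $h_X$.

\section{Preliminaries}\label{s:prel}

\subsection{Kac--Moody algebras}
For a generalized Cartan matrix $A=(a_{st})$, let $\gcm(A)$ be the complex Lie algebra with generators $e_s,f_s,h_s$ and relations
\begin{gather*}
[h_s,h_t]=0,\quad [h_s,e_t]=a_{st}e_t,\quad [h_s,f_t]=-a_{st}f_t,\quad [e_s,f_t]=\delta_{st}h_s,\\
(\ad e_s)^{1-a_{st}}e_t=(\ad f_s)^{1-a_{st}}f_t=0\quad(s\ne t).
\end{gather*}
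The following facts do not require symmetrizability \cite[\S\S1.2--1.3]{Ku02}. The algebra is graded by $\bigoplus_s\Z\alpha_s$ and has a triangular decomposition. The $h_s$ form a basis of its degree zero part. Its positive part $\gcm(A)^+$ is presented by the $e_s$ and their Serre relations. The operators $\ad e_s$ and $\ad f_s$ are locally nilpotent. For an infinite matrix we take the union over finite principal submatrices.

Let $*$ be the anti-involution of the split real form with $e_s^*=f_s$ and $h_s^*=h_s$. If $A$ is symmetrizable and $x\ne0$ lies in the real form and has degree a positive root, then
\begin{equation}\label{eq:pos}
[x,x^*]\ \text{is a nonzero combination of the $h_s$ with nonnegative coefficients.}
\end{equation}
This follows from \cite[Theorems 2.2(e), 9.11 and 11.7]{Kac90}.

\subsection{GIM algebras}
Let $I=\{1,\dots,n\}$. A \emph{GIM} is an integer matrix $C=(c_{ij})_{i,j\in I}$ with $c_{ii}=2$, such that $c_{ij}$ and $c_{ji}$ are both positive, both negative or both zero. Put $\II=I\sqcup\bar I$, with $\bar{\bar i}=i$. Define a generalized Cartan matrix $A=(a_{st})_{s,t\in\II}$ by $a_{ss}=2$, $a_{s\bar s}=0$ and
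\[
a_{ij}=a_{\bar i\bar j}=\min(c_{ij},0),\qquad a_{i\bar j}=a_{\bar ij}=\min(-c_{ij},0)\qquad(i\ne j).
\]
From now on $A$ denotes this matrix. Set $x_i=\tilde e_i$, $x_{\bar i}=-\tilde f_i$ and $k_i=-k_{\bar i}=\tilde h_i$. In these generators, the defining relations of $\gim(C)$ given in \cite[\S4.1]{FLL} are
\begin{gather}
k_{\bar s}=-k_s,\qquad [k_s,k_t]=0,\qquad [k_s,x_t]=(a_{st}-a_{\bar st})x_t,\label{R1}\\
[x_s,x_{\bar s}]=-k_s,\label{R2}\\
(\ad x_s)^{1-a_{st}}x_t=0\qquad(t\ne s,\bar s).\label{R3}
\end{gather}

\subsection{Valued quivers}
A valued quiver is a quiver $Q$ with a positive integer $d_v$ at each vertex. We assume that $Q$ has no oriented cycles and that each vertex meets finitely many arrows. Let $\F_r$ be the extension of $\F$ of degree $r$. A representation has an $\F_{d_v}$-space at each vertex $v$ and an $\F_{\gcd(d_v,d_w)}$-linear map for each arrow $v\to w$. The category $\rep Q$ is hereditary, with simple objects $S_v$. We write $\dv X=\sum_v(\dim_{\F_{d_v}}X_v)\alpha_v$.

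If $n_{vw}$ arrows join $v$ and $w$, the Cartan matrix $\tilde A$ of $Q$ has entries
\[
\tilde a_{vv}=2,\qquad \tilde a_{vw}=-d_wn_{vw}/\gcd(d_v,d_w)\quad(v\ne w).
\]
The symmetrized Euler form is $(S_v,S_w)=d_v\tilde a_{vw}$, so $\tilde A$ is symmetrizable.

Let $g^L_{Y,X}$ be the number of subrepresentations of $L$ isomorphic to $X$ with quotient isomorphic to $Y$. Ringel's Lie algebra $\n_\F(Q)$ is the free $\Z/(q-1)$-module with basis $u_X$, for $X$ indecomposable, and bracket
\[
[u_X,u_Y]=\sum_{L\text{ indec.}}(g^L_{Y,X}-g^L_{X,Y})u_L .
\]
Let $\Omega$ be the set of finite extensions $\K\subset\overline\F$ of $\F$ whose degree is prime to every $d_v$.

\begin{theorem}[{\cite{Ri90}, \cite[Theorem 4.7]{PX00}}]\label{thm:RPX}
Let $Q$ be finite.
\begin{enumerate}
\item In $\n_\F(Q)$ one has $(\ad u_{S_v})^{1-\tilde a_{vw}}u_{S_w}=0$ for $v\ne w$.
\item The assignment $e_v\mapsto(u_{S_v})_{\K\in\Omega}$ defines an injective homomorphism
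\[
\gcm(\tilde A)^+\longrightarrow\Big(\prod_{\K\in\Omega}\n_\K(Q)\Big)\otimes_\Z\C .
\]
\end{enumerate}
\end{theorem}

\subsection{Ringel--Hall Lie algebras}
Let $\T$ be a Hom-finite Krull--Schmidt triangulated $\F$-category with $\Sigma^2\cong\mathrm{id}$. Let $\Hom_\T(X,L)_Y$ be the set of morphisms with cone $Y$. The Hall number of triangles $X\to L\to Y\to\Sigma X$ is
\begin{equation}\label{eq:hall}
F^L_{Y,X}=|\Hom_\T(X,L)_Y/\Aut X|=|\Aut Y\backslash\Hom_\T(L,Y)_{\Sigma X}|;
\end{equation}
see \cite[Proposition 2.3]{FLL}. Let $(-,-)_\T$ be the symmetrization of the form $\dim\Hom_\T(X,Y)-\dim\Hom_\T(X,\Sigma Y)$.

For indecomposable $X$ put $d_X=\dim_\F(\End X/\rad\End X)$. Let $\mathfrak h\subset K_0(\T)\otimes\mathbb Q$ be the group generated by all $h_X/d_X$. By \cite[Theorem 3.4]{PX00}, in the form given in \cite[Theorem 2.4 and Remark 2.5]{FLL},
\[
\g(\T)=\Big(\mathfrak h\oplus\bigoplus_{X\text{ indec.}}\Z u_X\Big)\otimes\Z/(q-1)
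\]
is a Lie algebra with $[\mathfrak h,\mathfrak h]=0$ and
\[
[h,u_Y]=(h,h_Y)_\T\,u_Y,\qquad
[u_X,u_Y]=\sum_{L\text{ indec.}}(F^L_{Y,X}-F^L_{X,Y})u_L-\delta_{X,\Sigma Y}\frac{h_X}{d_X}.
\]

\section{$2$-periodic triangulated categories with a group action}\label{s:cat}

\subsection{Coverings of a GIM}
\begin{definition}\label{def:cover}
A \emph{covering} of $C$ consists of a valued quiver $Q$, an automorphism $\theta$ with $\theta^2=1$, and a group $\Gamma$ of automorphisms commuting with $\theta$. All automorphisms preserve the valuation. We require that the $\Gamma$-orbits of vertices are labelled $V_s$, $s\in\II$, that $\theta V_s=V_{\bar s}$, and that
\begin{equation}\label{eq:cover}
\sum_{v\in V_s}\tilde a_{vw}=a_{st}\qquad\text{for all }s,t\in\II\text{ and }w\in V_t .
\end{equation}
\end{definition}

Since $a_{ss}=2$ and $a_{s\bar s}=0$, no arrow joins two vertices of $V_s\cup V_{\bar s}$. If $C$ is symmetrizable, the quiver of \cite[\S4.2]{FLL} has vertex set $\II$ and $\tilde A=A$. It is therefore a covering with $\Gamma=1$.

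\begin{proposition}\label{prop:exist}
Every GIM has a covering with all $d_v=1$.
\end{proposition}

\begin{proof}
By taking disjoint unions we may assume that $C$ is indecomposable. We build a tree $T$ with vertices coloured by $I$, in which a vertex of colour $j$ has exactly $|c_{ij}|$ neighbours of each colour $i\ne j$, and none of colour $j$.

Start with one vertex and repeatedly attach all missing neighbours as new leaves. This is possible because a new vertex of colour $j$ with parent of colour $i$ arises only if $c_{ji}\ne0$, and then $|c_{ij}|\ge1$. All colours occur. Given two vertices of the same colour, we can match the spheres around them one radius at a time, preserving colours and adjacency. Hence the group $\Gamma$ of colour-preserving automorphisms is transitive on the set $V_i$ of vertices of colour $i$.

Give $Q$ two vertices $v,\bar v$ for each vertex $v$ of $T$. Consider an edge joining $v\in V_i$ and $w\in V_j$, with $i<j$. If $c_{ij}<0$, draw $v\to w$ and $\bar v\to\bar w$. If $c_{ij}>0$, draw $v\to\bar w$ and $\bar v\to w$. Arrows increase the colour, so there is no oriented cycle. Let $\theta$ exchange $v$ and $\bar v$. Then $\Gamma$ acts on $Q$ and commutes with $\theta$, and \eqref{eq:cover} is the condition on the numbers of neighbours.
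\end{proof}

\begin{example}
The GIM
\[
C=\begin{pmatrix}2&-1&1\\-2&2&-1\\1&-1&2\end{pmatrix}
\]
is not symmetrizable, since $c_{12}c_{23}c_{31}\ne c_{21}c_{32}c_{13}$. Here $T$ is the $3$-regular tree with each edge subdivided into a path coloured $1,2,3,1$. Each branch vertex has two neighbours of colour $2$ and one of colour $3$.
\end{example}

\subsection{The category of a covering}
Fix a covering, and put $G=\theta\circ\Sigma$ and $\T=\mathcal D^b(\rep Q)/G$. For a finite $\theta$-stable set $J$ of vertices, let $Q_J$ be the full subquiver on $J$. The category $\T_J=\mathcal D^b(\rep Q_J)/G$ is Hom-finite, Krull--Schmidt, triangulated and $2$-periodic, and the projection to it is a triangle functor \cite{Ke05}, \cite[\S3]{FLL}.

For $J\subset J'$, extension by zero is exact, commutes with $\theta$, and preserves $\Hom$ and $\Ext^1$. By \cite[\S9.4]{Ke05} it induces a fully faithful triangle functor $\T_J\to\T_{J'}$. The category $\T$ is the directed union of the $\T_J$, so it has the same properties. The group $\Gamma$ acts on it by triangle autoequivalences.

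Since $\rep Q$ is hereditary and $\Sigma X\cong\theta X$ in $\T$, every object of $\T$ is isomorphic to a representation. For representations $X,Y$ we have
\begin{equation}\label{eq:hom}
\Hom_\T(X,Y)=\Hom(X,Y)\oplus\Ext^1(X,\theta Y),
\end{equation}
with composition $(f,\xi)(f',\xi')=(ff',\,\xi f'+\theta(f)\xi')$. Thus $\T$ and $\rep Q$ have the same indecomposable objects and the same numbers $d_X$.

The functor $\T\to\rep Q$ given by $(f,\xi)\mapsto f$ is homological, because on $\T_J$ it is represented by a projective generator of $\rep Q_J$. A triangle $X\to L\to Y\to\Sigma X$ therefore gives a sequence of representations $X\to L\to Y$ that is exact at $L$. In particular
\begin{equation}\label{eq:dim}
\dv L\le\dv X+\dv Y ,
\end{equation}
and equality forces this sequence to be short exact.

Put $\kappa_v=h_{S_v}/d_v$, so that $\kappa_{\theta v}=-\kappa_v$. By \cite[Lemma 3.6]{FLL}, the classes $h_{S_v}$ with $v\in\bigcup_{i\in I}V_i$ form a basis of $K_0(\T)$. For indecomposable $X$ we have
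\[
h_X/d_X=\sum_v(\dim_\F X_v/d_X)\,\kappa_v .
\]
The coefficients are integers, since $X_v$ is a module over the local algebra $\End X$. Hence the $\kappa_v$ with $v\in\bigcup_{i\in I}V_i$ form a basis of $\mathfrak h$. Finally, \eqref{eq:hom} gives
\begin{equation}\label{eq:euler}
(\kappa_v,h_{S_w})_\T=\tilde a_{vw}-\tilde a_{\theta v,w}.
\end{equation}

\subsection{The equivariant Ringel--Hall Lie algebra}
We assign a length and a support to each basis element of $\g(\T)$. The length $\ell(u_X)$ is the composition length of $X$, and $\ell(\kappa_v)=0$. The supports of $u_X$ and $\kappa_v$ are the images of $\{v\mid X_v\ne0\}$ and $\{v\}$ in the locally finite graph $Q/\theta$. The support of $b$ is connected and has at most $\max(1,\ell(b))$ vertices.

\begin{lemma}\label{lem:local}
Suppose that a basis element $b''$ occurs in the bracket of basis elements $b,b'$. Then $\ell(b'')\le\ell(b)+\ell(b')$, and $\supp b\cup\supp b'$ is connected and contains $\supp b''$.
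\end{lemma}

\begin{proof}
Suppose that the supports of $u_X$ and $u_Y$ are disjoint and not adjacent. By \eqref{eq:hom} there are no nonzero morphisms between shifts of $X$ and shifts of $Y$. Thus $(h_X,h_Y)_\T=0$ and $X\not\cong\Sigma Y$, and every triangle with end terms $X,Y$ splits. This proves connectedness. The other assertions follow from \eqref{eq:dim} and the formula for $h_X/d_X$.
\end{proof}

Let $\widehat\g(\T)$ consist of the possibly infinite linear combinations of basis elements of bounded length.

\begin{proposition}\label{prop:lie}
The bracket extends termwise to a Lie bracket on $\widehat\g(\T)$. The subalgebra $\g(\T,\Gamma)$ of $\Gamma$-invariant elements is free over $\Z/(q-1)$, with basis
\[
\sum_{v\in V_i}\kappa_v\quad(i\in I),\qquad \sum_{X\in O}u_X\quad(O\text{ an orbit of indecomposable objects}).
\]
\end{proposition}

\begin{proof}
Let $x,y,z$ involve only lengths at most $N$, where $N\ge1$, and fix a basis element $b$. By Lemma \ref{lem:local}, the coefficients of $b$ in $[x,y]$ and $[x,[y,z]]$ depend only on the terms of $x,y,z$ supported within distance $3N$ of $\supp b$. There are finitely many such terms, because $Q$ is locally finite and $\F$ is finite. So the bracket is defined, and its identities follow from those of $\g(\T)$.

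Every orbit contains a representation whose support meets a fixed set of representatives of the $V_s$. Hence there are finitely many orbits of each length, and the stated basis follows.
\end{proof}

We call $\g(\T,\Gamma)$ the \emph{equivariant Ringel--Hall Lie algebra}. The valuation takes finitely many values, so $\Omega$ is infinite. Repeat the construction over each $\K\in\Omega$, obtaining categories $\T^\K$, and put
\[
\mathbf u_s=\Big(\sum_{v\in V_s}u_{S_v}\Big)_{\K\in\Omega},\qquad
\mathbf h_s=\Big(\sum_{v\in V_s}\kappa_v\Big)_{\K\in\Omega}\qquad(s\in\II).
\]
We define $\LC(\T,\Gamma)$ to be the Lie subring of $\prod_{\K\in\Omega}\g(\T^\K,\Gamma)$ generated by these elements.

\section{GIM algebras via equivariant Ringel--Hall Lie algebras}\label{s:gim}

We keep the covering fixed. We first embed $\gcm(A)$ in a completion of $\gcm(\tilde A)$, and then show that this embedding describes the leading terms in $\LC(\T,\Gamma)$.

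\subsection{Unfolding of Kac--Moody algebras}
Let $\widehat{\gcm}(\tilde A)$ consist of the formal sums $\sum_vr_vh_v+\sum_\mu x_\mu$, where $r_v\in\C$, $x_\mu$ has degree $\mu$, and $\mu$ runs over roots whose heights are bounded in absolute value. Roots have connected support, and generators at distinct nonadjacent vertices commute. So the argument of Proposition \ref{prop:lie} makes this space a Lie algebra.

\begin{lemma}\label{lem:fold}
Let $(y_v)$ be one of the families $(e_v)$, $(f_v)$, $(u_{S_v})$, and let $s\ne t$. Suppose that $(\ad y_v)^{1-\tilde a_{vw}}y_w=0$ for all $v\in V_s$ and $w\in V_s\cup V_t$ with $w\ne v$. Then
\[
\Big(\ad\sum_{v\in V_s}y_v\Big)^{1-a_{st}}\sum_{w\in V_t}y_w=0 .
\]
\end{lemma}

\begin{proof}
The $y_v$ with $v\in V_s$ commute. Each term of the expansion is therefore a multiple of $\prod_v(\ad y_v)^{m_v}y_w$, where $\sum_vm_v=1+\sum_v|\tilde a_{vw}|$ by \eqref{eq:cover}. Some $m_v$ exceeds $|\tilde a_{vw}|$, so the term vanishes.
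\end{proof}

By \eqref{eq:cover} and Lemma \ref{lem:fold} there is a homomorphism
\[
\Delta:\gcm(A)\to\widehat{\gcm}(\tilde A),\qquad
e_s\mapsto\sum_{v\in V_s}e_v,\quad f_s\mapsto\sum_{v\in V_s}f_v,\quad h_s\mapsto\sum_{v\in V_s}h_v .
\]
We show that it is injective. It suffices to treat the split real forms, so we work over $\mathbb R$ in the rest of this subsection.

The kernel $\mathfrak r$ of $\Delta$ is a graded ideal, stable under $*$, and zero in heights $0$ and $\pm1$. Put $\mathfrak l=\gcm(A)/\mathfrak r$, and let $\n$ be its positive part. Write $x=x_-+x_0+x_+$ for the triangular decomposition in $\mathfrak l$, and $|x|$ for the degree of a homogeneous element.

For a linear form $\lambda$ on $\mathfrak l_0$ define
\[
B_\lambda(x,y)=\lambda([x,y^*]_0)\qquad(x,y\in\n).
\]
This form is symmetric, and distinct degrees are orthogonal. We regard degrees as linear forms through $\alpha_t(h_s)=a_{st}$, and we define $\rho$ by $\rho(h_s)=1$.

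\begin{lemma}\label{lem:pos}
If $\lambda(h_s)>0$ for all $s$, then $B_\lambda$ is positive definite.
\end{lemma}

\begin{proof}
Let $0\ne x\in\n$ be homogeneous, with image $\sum_\mu x_\mu$ under $\Delta$. All the $\mu$ have the same height, and no root has height zero. Hence $[x,x^*]$ has image $\sum_\mu[x_\mu,x_\mu^*]$. Now apply \eqref{eq:pos} to $\tilde A$. It shows that $[x,x^*]$ is a nonzero combination of the $h_s$ with nonnegative coefficients.
\end{proof}

Put $\langle-,-\rangle=B_\rho$, and choose an orthonormal homogeneous basis $\mathcal B$ of $\n$. Define operators $T_y$ and a graded product $\circ$ on $\n$ by
\[
T_yz=[z,y^*]_+,\qquad \langle x\circ y,z\rangle=\langle x,T_yz\rangle .
\]
All sums over $\mathcal B$ below are finite for reasons of degree.

\begin{lemma}\label{lem:id}
Let $x,y,z,w\in\n$ be homogeneous.
\begin{enumerate}
\item $[x,y]=x\circ y-y\circ x$.
\item $\langle[x,y],w\circ z\rangle=\Phi(x,y)-\Phi(y,x)$, where
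\begin{align*}
\Phi(x,y)={}&\sum_{a\in\mathcal B}\Big(\langle x,a\circ z\rangle\langle a\circ y-y\circ a,w\rangle-\langle z,a\circ x\rangle\langle y,w\circ a\rangle\Big)\\
&+B_{|y|}(x,z)\langle y,w\rangle .
\end{align*}
\item $\sum_{a,b\in\mathcal B}\langle x,a\circ b\rangle\langle z,b\circ a\rangle=B_{|x|-2\rho}(x,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply $\rho$ to the degree zero part of
\[
[z,[y^*,x^*]]=[[z,y^*],x^*]-[[z,x^*],y^*].
\]
This gives $\langle z,[x,y]\rangle=\langle T_yz,x\rangle-\langle T_xz,y\rangle$.

(2) The left side is $\langle[[x,y],z^*]_+,w\rangle$. By the Jacobi identity it equals $\langle[[x,z^*],y]_+,w\rangle$ minus the same expression with $x$ and $y$ exchanged. Since $[x,z^*]=T_zx+[x,z^*]_0+(T_xz)^*$, we have
\[
\langle[[x,z^*],y]_+,w\rangle=\langle[T_zx,y],w\rangle+B_{|y|}(x,z)\langle y,w\rangle-\langle y,w\circ T_xz\rangle .
\]
Expanding $T_zx$ and $T_xz$ in $\mathcal B$ and using (1) turns this into $\Phi(x,y)$.

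(3) We may assume that $|x|=|z|=\alpha$. The left side, which we call $M$, equals $\sum_b\langle b,T_{T_bx}z\rangle$. So $M$ is the trace of the operator $b\mapsto-[z,[x^*,b]_-]_+$ on $\n$.

For $u\in\mathfrak l$ let $P_u$ be the operator $b\mapsto[u,b]_+$ on $\n$. The operator $R(u,u')=P_{[u,u']}-[P_u,P_{u'}]$ vanishes in large heights, so it has a trace $\psi(u,u')$. The Jacobi identity gives
\[
\sum_{\rm cyc}R([u,u'],u'')=-\sum_{\rm cyc}[R(u,u'),P_{u''}].
\]
The right side has trace zero, so $\psi$ is a $2$-cocycle of degree zero on $\mathfrak l$. Moreover
\[
R(z,x^*)b=[z,[x^*,b]_-]_++[z,[x^*,b]_0],
\]
and the last term is $B_\alpha(b,x)z$. Hence
\[
\psi(z,x^*)=-M+B_\alpha(x,z).
\]
In particular $\psi(e_s,f_s)=2$. The cocycle $\psi'(u,u')=\psi(u,u')-2\rho([u,u']_0)$ has degree zero, so $\psi'(e_s,-)=0$ for all $s$. The elements $u$ with $\psi'(u,-)=0$ form a subalgebra, which therefore contains $\n$. Thus $\psi(z,x^*)=B_{2\rho}(x,z)$, and (3) follows.
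\end{proof}

A bilinear form on $\n$ has \emph{degree $\beta$} if it vanishes on homogeneous $x,y$ unless $|x|+|y|=\beta$.

\begin{lemma}\label{lem:vanish}
If $\beta(h_s)\le0$ for all $s$, then every real-valued $2$-cocycle of degree $\beta$ on $\n$ is a coboundary.
\end{lemma}

\begin{proof}
Let $\omega$ be such a cocycle. The alternating forms of degree $\beta$ form a finite-dimensional Euclidean space. After subtracting a coboundary we may assume that $\omega$ is orthogonal to all coboundaries, that is,
\begin{equation}\label{eq:harm}
\sum_{x,y\in\mathcal B}\omega(x,y)[x,y]=0 .
\end{equation}
We show that $\omega=0$. Put $\tau(a,b,c)=\omega(a\circ b,c)$ and $\omega_y=\sum_{x\in\mathcal B}\omega(x,y)x$. The element $\omega_y$ has degree $\beta-|y|$. For a permutation $ijk$ of $123$ put
\[
N_{ijk}=\sum_{a_1,a_2,a_3\in\mathcal B}\tau(a_1,a_2,a_3)\,\tau(a_i,a_j,a_k).
\]
Then $N_{231}=N_{312}$, and $N_{321}\le N_{123}$ by the Cauchy--Schwarz inequality.

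Multiply Lemma \ref{lem:id}(2) by $\omega(x,y)\omega(z,w)$ and sum over $x,y,z,w\in\mathcal B$. The left side vanishes by \eqref{eq:harm}, and the two terms on the right contribute equally. The three products under the summation sign in $\Phi$ contribute, in order,
\begin{align*}
\sum\omega(a\circ z,y)\,\omega(z,a\circ y)&=-N_{132},\\
-\sum\omega(a\circ z,y)\,\omega(z,y\circ a)&=N_{312},\\
-\sum\omega(x,w\circ a)\,\omega(a\circ x,w)&=N_{312}.
\end{align*}
Therefore
\begin{equation}\label{eq:b1}
2N_{312}-N_{132}=-\sum_{y\in\mathcal B}B_{|y|}(\omega_y,\omega_y).
\end{equation}
Lemma \ref{lem:id}(3) with $x=z=\omega_y$, summed over $y$, gives
\begin{equation}\label{eq:b2}
N_{213}=\sum_{y\in\mathcal B}B_{\beta-|y|-2\rho}(\omega_y,\omega_y).
\end{equation}
By Lemma \ref{lem:id}(1), the cocycle condition says that the total antisymmetrization of $\tau$ is zero. Pairing it with $\tau$ gives
\[
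N_{123}-N_{321}-N_{213}-N_{132}+2N_{312}=0 .
\]
Substituting \eqref{eq:b1} and \eqref{eq:b2}, we obtain
\[
(N_{123}-N_{321})+\sum_{y\in\mathcal B}B_{2\rho-\beta}(\omega_y,\omega_y)=0 .
\]
The first summand is nonnegative, and $B_{2\rho-\beta}$ is positive definite by Lemma \ref{lem:pos}. Hence every $\omega_y$ is zero.
\end{proof}

\begin{proposition}\label{prop:inj}
The homomorphism $\Delta$ is injective.
\end{proposition}

\begin{proof}
Suppose not, and choose a positive degree $\beta$ of least height with $\mathfrak r_\beta\ne0$. This height is at least two. The automorphism $\exp(\ad e_s)\exp(-\ad f_s)\exp(\ad e_s)$ preserves $\mathfrak r$ and sends degree $\beta$ to degree $\beta-\beta(h_s)\alpha_s$. The latter is positive, since $\beta$ is not a multiple of $\alpha_s$. By minimality, $\beta(h_s)\le0$ for all $s$.

Choose a linear form $\varphi$ on $\gcm(A)^+$ that is supported in degree $\beta$ and is nonzero on $\mathfrak r_\beta$. Since $\mathfrak r$ vanishes in smaller positive heights, $\varphi([x,y])$ descends to a cocycle of degree $\beta$ on $\n$. By Lemma \ref{lem:vanish} it equals $\varphi'([x,y])$ for a linear form $\varphi'$ vanishing on $\mathfrak r$. Brackets of positive elements span $\gcm(A)_\beta$, so $\varphi=\varphi'$ in degree $\beta$. This contradicts the choice of $\varphi$.
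\end{proof}

\subsection{Hall numbers and relations}
The next lemma is the dimension-additive case of the comparison of Hall numbers in \cite[\S4.5]{FLL}. It has a short direct proof.

\begin{lemma}\label{lem:top}
Let $S$ be simple and let $X,L$ be indecomposable, with $\dv L=\dv X+\dv S$. Then $F^L_{S,X}\equiv g^L_{S,X}$ and $F^L_{X,S}\equiv g^L_{X,S}$ modulo $q-1$.
\end{lemma}

\begin{proof}
If $(f,\xi):L\to S$ has cone $\Sigma X$, then the equality case of \eqref{eq:dim} shows that $f$ is surjective with kernel $X$.

Conversely, let $f$ be surjective with kernel $X$, and let $\xi$ be arbitrary. By heredity, $\theta(f)$ induces a surjection $\Ext^1(L,\theta L)\to\Ext^1(L,\theta S)$. So $(f,\xi)=(f,0)(1,\eta)$ for some $\eta$. Since $(1,\eta)$ is invertible, the cone of $(f,\xi)$ is $\Sigma X$.

As $\Ext^1(S,\theta S)=0$, the object $S$ has the same automorphisms in $\T$ as in $\rep Q$, and they act freely on these morphisms. By \eqref{eq:hall},
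\[
F^L_{S,X}=|\Ext^1(L,\theta S)|\,g^L_{S,X}.
\]
Dually, for an injection $f:S\to L$, the map $\Ext^1(L,\theta L)\to\Ext^1(S,\theta L)$ is surjective, so $(f,\xi)=(1,\eta)(f,0)$. This gives $F^L_{X,S}=|\Ext^1(S,\theta L)|\,g^L_{X,S}$. Both extra factors are powers of $q$.
\end{proof}

\begin{lemma}\label{lem:lead}
The element $[u_{S_{v_1}},[u_{S_{v_2}},\dots,[u_{S_{v_{m-1}}},u_{S_{v_m}}]\dots]]$ of $\g(\T)$ involves only lengths at most $m$. Its part of length $m$ is the same iterated bracket computed in $\n_\F(Q)$.
\end{lemma}

\begin{proof}
Use induction on $m$. By Lemma \ref{lem:local} the bound holds, and a term $u_L$ of length $m$ can arise only from a term $u_X$ of length $m-1$ in the inner bracket. Then \eqref{eq:dim} is an equality, and Lemma \ref{lem:top} applies.
\end{proof}

\begin{proposition}\label{prop:rel}
The elements $x_s=\mathbf u_s$ and $k_s=\mathbf h_s$ satisfy \eqref{R1}--\eqref{R3}.
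\end{proposition}

\begin{proof}
It suffices to work over one field. Relations \eqref{R1} follow from \eqref{eq:euler} and \eqref{eq:cover}.

Let $w\ne v,\theta v$, and let $X,Y$ be indecomposable representations supported on $\{v,w\}$. Then $\Hom(Y,\theta X)=0$. Hence $Y\not\cong\Sigma X$ and $\Hom_\T(Y,\Sigma X)=\Ext^1(Y,X)$. Every triangle with end terms $X,Y$ thus comes from a short exact sequence. By Lemma \ref{lem:top}, the bracket $[u_{S_v},u_X]$ agrees with that of $\n_\F(Q)$. Theorem \ref{thm:RPX}(1) now gives
\begin{equation}\label{eq:serre}
(\ad u_{S_v})^{1-\tilde a_{vw}}u_{S_w}=0\qquad(w\ne v,\theta v).
\end{equation}
Together with Lemma \ref{lem:fold}, this proves \eqref{R3}.

Now let $v\in V_s$ and $w\in V_{\bar s}$. If $w\ne\theta v$, then $[u_{S_v},u_{S_w}]=0$ by \eqref{eq:serre}. If $w=\theta v$, then $S_w\cong\Sigma S_v$, and $\End_\T(S_v)$ is a field. The middle term of a triangle with end terms $S_v,S_w$ is then zero or $S_v\oplus S_w$. So $[u_{S_v},u_{S_w}]=-\kappa_v$, and summation gives \eqref{R2}.
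\end{proof}

\subsection{Finite sums force symmetrizability}
The following obstruction applies to arbitrary categories. It is an analogue of the unimodularity condition for a tree to cover a finite graph \cite{BK90}.

\begin{proposition}\label{prop:sharp}
Let $\T^\K$ be Hom-finite $2$-periodic triangulated categories over finite fields $\K$ of unbounded order. Let $W_1,\dots,W_n$ be disjoint finite nonempty sets. In each $\T^\K$ choose pairwise non-isomorphic indecomposable objects $X_v$, $v\in\bigcup_iW_i$, with $d_v=d_{X_v}$ independent of $\K$. Put
\[
U_i=\sum_{v\in W_i}u_{X_v},\qquad H_i=\sum_{v\in W_i}h_{X_v}/d_v .
\]
If $[H_i,U_j]=c_{ij}U_j$ in $\big(\prod_\K\g(\T^\K)\big)\otimes_\Z\C$ for all $i,j$, then $C$ is symmetrizable.
\end{proposition}

\begin{proof}
The relations hold in the product up to torsion. So there is an integer $N\ge1$ such that
\[
N(H_i,h_{X_w})\equiv Nc_{ij}\pmod{|\K|-1}
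\]
for all $\K$, all $i,j$ and all $w\in W_j$. Put $D=\prod_vd_v$ and $m_j=\sum_{w\in W_j}D/d_w>0$. Multiplying by $D/d_w$ and summing over $w\in W_j$ gives $ND(H_i,H_j)\equiv Nc_{ij}m_j$. The left side is symmetric in $i,j$. Hence $N(c_{ij}m_j-c_{ji}m_i)$ is divisible by every $|\K|-1$, so it is zero. Thus $(c_{ij}/m_i)$ is a symmetric matrix.
\end{proof}

\subsection{The isomorphism}
\begin{theorem}\label{thm:main}
Every GIM $C$ has a covering. For every covering, $x_s\mapsto\mathbf u_s$ and $k_s\mapsto\mathbf h_s$ define an isomorphism
\[
\Psi:\gim(C)\longrightarrow\LC(\T,\Gamma)\otimes_\Z\C .
\]
A covering with finite quiver exists if and only if $C$ is symmetrizable.
\end{theorem}

\begin{proof}
Coverings exist by Proposition \ref{prop:exist}. By Proposition \ref{prop:rel}, $\Psi$ is a well-defined surjective homomorphism. The last assertion follows from Proposition \ref{prop:sharp} and the remark after Definition \ref{def:cover}. It remains to prove injectivity.

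Let $\mathcal F_m\subset\gim(C)$ be spanned by the $k_s$ and the Lie monomials of degree at most $m$ in the $x_s$. Then $[k_s,\mathcal F_m]\subset\mathcal F_m$ and $[x_s,\mathcal F_m]\subset\mathcal F_{m+1}$, so these spaces exhaust $\gim(C)$. For a Lie polynomial $P$ that is homogeneous of degree $m\ge1$, we claim that
\begin{equation}\label{eq:filt}
P(e_s)=0\text{ in }\gcm(A)\quad\Longrightarrow\quad P(x_s)\in\mathcal F_{m-1}.
\end{equation}
Indeed, such a $P$ is a combination of iterated brackets of variables with Serre elements. By \eqref{R2} and \eqref{R3}, each Serre element evaluates at the $x_s$ either to zero or to an element of $\mathcal F_0$. This proves \eqref{eq:filt}.

Let $0\ne z\in\gim(C)$, and take the least $m$ with $z\in\mathcal F_m$.

Suppose that $m=0$, and write $z=\sum_{i\in I}r_ik_i$. For $v\in V_i$, the coefficient of $\kappa_v$ in $\Psi(z)$ is $1\otimes r_i$ in $\big(\prod_\K\Z/(|\K|-1)\big)\otimes\C$. The element $1$ has infinite order in the product, so $\Psi(z)\ne0$.

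Suppose that $m\ge1$. Write $z=P(x_s)+z'$, with $P$ homogeneous of degree $m$ and $z'\in\mathcal F_{m-1}$. By \eqref{eq:filt}, $P(e_s)\ne0$. By Proposition \ref{prop:inj}, the element $\Delta(P(e_s))$ has a nonzero component $y$ in some degree $\mu$ of height $m$. Choose a finite set $J$ of vertices that contains the support of $\mu$ and meets every $V_s$. Then $Q_J$ and $Q$ have the same set $\Omega$. Keeping only the terms $u_X$ with $\dv X=\mu$ defines a linear map
\[
\mathrm{pr}_\mu:\LC(\T,\Gamma)\otimes\C\longrightarrow\Big(\prod_{\K\in\Omega}\n_\K(Q_J)\Big)\otimes\C .
\]
It kills $\Psi(z')$, which involves only lengths less than $m$.

Write $P$ as a combination of right-normed monomials, and consider the monomial with indices $s_1,\dots,s_m$. The component of degree $\mu$ of its image under $\Delta$ is the finite sum
\[
\sum[e_{v_1},[e_{v_2},\dots,e_{v_m}]],\qquad v_r\in V_{s_r},\quad\alpha_{v_1}+\dots+\alpha_{v_m}=\mu .
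\]
By Lemma \ref{lem:lead}, its image under $\mathrm{pr}_\mu\Psi$ is the same sum with $u_{S_v}$ in place of $e_v$, computed in the algebras $\n_\K(Q_J)$. Therefore $\mathrm{pr}_\mu\Psi(z)$ is the image of $y$ under the injection of Theorem \ref{thm:RPX}(2). So $\Psi(z)\ne0$.
\end{proof}

\begin{remark}
Let $C$ be a generalized Cartan matrix. Then $\gim(C)=\gcm(C)$ and $Q=Q'\sqcup\theta Q'$, where $Q'$ has vertex set $\bigcup_{i\in I}V_i$. The functor $G$ exchanges the two factors of the derived category, and $G^2\cong\Sigma^2$. So $\T$ is the root category of $Q'$. For the covering of Proposition \ref{prop:exist}, the underlying graph of $Q'$ is a forest.
\end{remark}

\section{Elliptic Lie algebras and coinvariants}\label{s:ell}

\subsection{Elliptic Lie algebras}
Let $\dot\g$ be $\mathfrak{sl}_N$ with $N=l+1\ge3$, or $\mathfrak{so}_N$ with $N=2l\ge8$. Let $\dot{\mathbf Q}$ be its root lattice, and let $\Lambda=\Z^\nu$ with $\nu\ge1$. The toroidal algebra is the universal central extension of $\dot\g\otimes\C[\Lambda]$. It is graded by $\mathbf Q=\dot{\mathbf Q}\oplus\Lambda$, whose form has radical $\Lambda$. Its quotient by the central elements of nonzero degree is $\mathfrak t=(\dot\g\otimes\C[\Lambda])\oplus(\Lambda\otimes\C)$, with bracket
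\begin{equation}\label{eq:tor}
[xz^\lambda,yz^\mu]=[x,y]z^{\lambda+\mu}+\delta_{\lambda+\mu,0}\tr(xy)\,\lambda ;
\end{equation}
see \cite{MRY90}. For $\nu=2$ the toroidal algebra is the elliptic Lie algebra $\g_{\rm ell}$ \cite{SY00}.

\subsection{The category and its Lie algebra}
Order $Z=\Lambda\times\{1,\dots,N\}$ lexicographically. To a finite set $J\subset Z$ attach the linearly oriented quiver of type $A$ whose vertices are the gaps between consecutive points of $J$. Its indecomposable representations are the intervals $M_{ab}$, for $a<b$ in $J$. We orient it so that $M_{ab}\subset M_{ac}$ for $a<b<c$.

When $J$ is enlarged, repeat the vector space along identity maps over each subdivided gap, and put zero on the new outer gaps. This functor is exact and preserves $\Hom$ and $\Ext^1$. Let $\cR$ be the directed union of the corresponding root categories.

The triangles of $\cR$ with three indecomposable terms are the rotations of
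\[
M_{ab}\to M_{ac}\to M_{bc}\to\Sigma M_{ab}.
\]
Their Hall numbers are $1$, since morphism spaces between indecomposable objects have dimension at most one. Hence the complexified integral Ringel--Hall Lie algebra of $\cR$ is the algebra $\mathfrak{sl}_Z$ of traceless matrices with finitely many nonzero entries, through
\[
\mathbf u_{M_{ab}}=E_{ab},\qquad \mathbf u_{\Sigma M_{ab}}=-E_{ba},\qquad \mathbf h_{M_{ab}}=E_{aa}-E_{bb}.
\]

The group $\Lambda$ acts on $\cR$ by translating $Z$. In type $A$ we put $\Gamma=\Lambda$. In type $D$ we also use the order-reversing involution $(\lambda,i)'=(-\lambda,i')$, where $i'=N+1-i$. Combined with vector space duality, it gives a duality $\mathbb D$ of $\cR$ with $\mathbb DM_{ab}=M_{b'a'}$. This acts on the Lie algebra by $\mathbf u_X\mapsto-\mathbf u_{\mathbb DX}$ and $\mathbf h_X\mapsto\mathbf h_{\mathbb DX}$, that is, by $E_{ab}\mapsto-E_{b'a'}$. We then put $\Gamma=\Lambda\rtimes\langle\mathbb D\rangle$.

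For $x,y\in\mathfrak{sl}_Z$ we have $[x,\gamma y]=0$ for all but finitely many $\gamma\in\Gamma$. The coinvariants $(\mathfrak{sl}_Z)_\Gamma$ therefore form a Lie algebra under
\[
[\bar x,\bar y]=\sum_{\gamma\in\Gamma}\overline{[x,\gamma y]} .
\]
This is the covariant algebra construction of \cite{GKK98,Li07}. On free orbits of indecomposable objects it has the same structure constants as the orbit sums of Section \ref{s:cat}. Its Cartan part is $K_0(\cR)_\Gamma\otimes\C$. We give $K_0(\cR)_\Gamma$ the form $\sum_\gamma(x,\gamma y)_\cR$.

\subsection{The realization}
\begin{theorem}\label{thm:ell}
The lattice $K_0(\cR)_\Gamma$ is isometric to $\mathbf Q$, and every real root is the class of exactly one $\Gamma$-orbit of indecomposable objects. The subalgebra of $(\mathfrak{sl}_Z)_\Gamma$ generated by these orbits is isomorphic to $\mathfrak t$ as a $\mathbf Q$-graded Lie algebra.
\end{theorem}

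\begin{proof}
We first take coinvariants under $\Lambda$. Write $a=(\lambda,i)$, $b=(\mu,j)$ and $h_{ab}=E_{aa}-E_{bb}$. The rule
\[
h_{ab}\mapsto(\epsilon_i-\epsilon_j,\ \mu-\lambda)
\]
defines a homomorphism from $K_0(\cR)_\Lambda$ to the direct sum of the root lattice of $\mathfrak{sl}_N$ and $\Lambda$. In the coinvariants, $h_{(0,i),(\lambda,i)}$ is additive in $\lambda$ and independent of $i$. These classes and the $h_{(0,i),(0,j)}$ generate $K_0(\cR)_\Lambda$, and they give an inverse. The map is an isometry because $\Lambda$ acts freely on $Z$.

For $a\ne b$, send
\[
\overline{E_{ab}}\mapsto E_{ij}z^{\mu-\lambda},\qquad \overline{h_{ab}}\mapsto E_{ii}-E_{jj}+(\mu-\lambda).
\]
This is a linear bijection from $(\mathfrak{sl}_Z)_\Lambda$ to $\mathfrak m\oplus(\Lambda\otimes\C)$, where $\mathfrak m$ consists of the matrices over $\C[\Lambda]$ whose constant term is traceless. We check that it carries the bracket to \eqref{eq:tor}. In $\sum_\gamma[E_{ab},E_{\gamma c,\gamma d}]$, only the translations with $\gamma c=b$ or $\gamma d=a$ contribute, and they give the two terms of the matrix commutator. If one translation satisfies both conditions, the sum is $h_{ab}$, which also gives the central term. Brackets with Cartan elements agree by the isometry.

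In type $A$, the orbits whose classes are real roots correspond to the elements $E_{ij}z^\lambda$ with $i\ne j$. These generate $\mathfrak t$.

In type $D$, the duality fixes $\Lambda$ and sends $E_{ij}z^\lambda$ to $-E_{j'i'}z^\lambda$. It permutes the simple roots of $\mathfrak{sl}_N$. So the substitution $\epsilon_{i'}=-\epsilon_i$, $i\le l$, identifies the coinvariants of that root lattice isometrically with the span of
\[
\epsilon_1-\epsilon_2,\ \dots,\ \epsilon_{l-1}-\epsilon_l,\ 2\epsilon_l,
\]
which is $\dot{\mathbf Q}$. Each real root comes from exactly two triples $(i,j,\lambda)$ and $(j',i',\lambda)$, where $j\ne i,i'$, and $\mathbb D$ exchanges them. Finally, $\bar x\mapsto x+\mathbb Dx$ identifies $(\mathfrak{sl}_Z)_\Gamma$ with the $\mathbb D$-fixed subalgebra of $(\mathfrak{sl}_Z)_\Lambda$. This subalgebra is $\mathfrak t$, and it is generated by its real root vectors.
\end{proof}

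The case $\nu=2$ is Theorem \ref{B}.

\begin{remark}
For the four tubular types we have referred to \cite{LP05} rather than to \cite[Theorem B]{FLL}, because one of the required relations fails in the category used in the latter. In type $D_4^{(1,1)}$, the algebra of \cite[\S5.2]{FLL} has paths $1\to j\to6$ for $2\le j\le5$, subject only to the vanishing of their sum. There $[[u_{S_2},u_{S_6}],u_{S_3}]=\pm u_X$, where $X$ is the indecomposable module with one-dimensional spaces at $2,3,6$.

Let $Y$ have one-dimensional spaces at $1,2,3,6$, with the four arrows acting by $1,1,1,-1$. It is an indecomposable extension of $S_1$ by $X$. Since $S_1$ is injective, the $2$-periodic category has $\Hom(Y,S_1)=\F$ and $\Hom(X,\Sigma S_1)=0$. So $u_Y$ has coefficient $\pm1$ in $[[[u_{S_2},u_{S_6}],u_{S_3}],u_{S_1}]$ over every field. By \cite[(5.6)]{FLL}, the corresponding bracket in $\g_{\rm ell}$ is zero. This does not affect \cite[Theorem A]{FLL} or the results of \cite{FLL} used above.
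\end{remark}

\end{document}
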